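\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Lacunary Kakeya Maximal Functions]{Lacunary Kakeya Maximal Functions near $L^1$ in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{The Lacunary Kakeya Maximal Functions}

There are two classical theorems on differentiation in lacunary directions in
$\R^n$, one due to Nagel, Stein and Wainger and one to Carbery. Both give
$L^p$ bounds for all $p>1$. This paper finds the sharp power of the logarithm
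in the endpoint form of each. Definitions and theorems come first, and earlier
work is discussed after them.

Fix $n\ge2$. The two sets of directions are
\[
\cC=\{(1,2^{k_2},\dots,2^{k_n}):k_i\in\mathbb Z\},\qquad
\cN=\{(\theta_j^{a_1},\dots,\theta_j^{a_n}):j\ge1\},
\]
where $a_1<\dots<a_n$ and $0<\theta_{j+1}\le c\,\theta_j$ for some $c<1$.
A \emph{box in direction $v$} is a translate of
\begin{equation}\label{e.box}
\Bigl\{tv+\sum_{i=1}^n t_iv_ie_i:\ |t|\le\ell,\ |t_i|\le h_i\Bigr\},
\qquad \ell\ge0,\ h_i>0 .
\end{equation}
Thus it is a segment thickened by a rectangle parallel to the axes. Every round
tube in direction $v$ is comparable to a box. A box is \emph{balanced} if
$h_1=\dots=h_n$.

Let $M_\cC f(x)$ be the supremum of the averages of $|f|$ over all boxes that
contain $x$ and have direction in $\cC$. Define $M_\cN$ in the same way, using
balanced boxes with direction in $\cN$. For $\Omega=\cC$ or $\cN$, the
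directional maximal function is
\[
D_\Omega f(x)=\sup_{v\in\Omega}\ \sup_{r>0}\frac1{2r}\int_{-r}^r|f(x+tv)|\,dt .
\]
Letting the $h_i$ tend to zero shows that $D_\Omega f\lesssim M_\Omega f$ almost
everywhere.

Put $\Phi_k(u)=u\log^k(e+u)$. An operator $M$ is of \emph{weak type
$L\log^kL$} if $|\{Mf>\lambda\}|\lesssim\int\Phi_k(|f|/\lambda)$ for all $f$ and
all $\lambda>0$.

\begin{theorem}\label{t.main}
The operators $M_\cC$ and $D_\cC$ are of weak type $L\log^{2n-2}L$. The
operators $M_\cN$ and $D_\cN$ are of weak type $L\log^2L$ in every dimension.
\end{theorem}

In particular, the averages converge almost everywhere to $f$ as their
diameters shrink, whenever $f$ is locally in the corresponding Orlicz class.
None of these exponents can be lowered.

\begin{theorem}\label{t.sharp}
Let $(\Omega,k)$ be $(\cC,2n-2)$, or $(\cN,2)$ with $\theta_j=2^{-j}$ and
$a_i=i-1$. Let $\Psi\ge0$ satisfy $\Psi(0)=0$.
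\begin{enumerate}
\item If $|\{M_\Omega f>1\}|\lesssim\int\Psi(|f|)$ for all $f$, then
$\Psi(u)\gtrsim u\log^ku$ for large $u$.
\item If $|\{D_\Omega f>1\}|\lesssim\int\Psi(|f|)$ for all $f$, then
$\Psi(u)\gtrsim u\log^ku/(\log\log u)^{k/2}$ for large $u$.
\end{enumerate}
\end{theorem}

For boxes this identifies the Orlicz class exactly. For segments it identifies
the power of the logarithm, and we leave open whether a power of $\log\log$ can
be saved. Note that the segments in $D_\cC$ depend on only $n$ parameters, yet
$2n-2$ logarithms are needed. The theorem also yields an exponential covering
lemma.

\begin{corollary}\label{c.cover}
Let $\cR$ be a finite collection of the boxes defining $M_\cC$, with $k=2n-2$,
or of those defining $M_\cN$, with $k=2$. There is $\cR'\subset\cR$ such that
$h=\sum_{R\in\cR'}\one_R$ satisfies
\[
\int h\exp(h^{1/k})\lesssim\|h\|_1,\qquad
\Bigl|\bigcup_{R\in\cR}R\Bigr|\lesssim\|h\|_1 .
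\]
\end{corollary}

\bigskip

Lacunary directions in the plane were first treated, at and near $L^2$, by the
covering arguments of C\'ordoba and Fefferman \cite{CF} and Str\"omberg
\cite{St}. Boundedness on $L^p$ for all $p>1$ was proved for $D_\cN$ in
\cite{NSW} and for $D_\cC$ in \cite{Ca}. More general sets were treated by
Sj\"ogren and Sj\"olin \cite{SS} and by Parcet and Rogers \cite{PR}. See
\cite{KLP} for a characterization in the plane, and \cite{DP} for a survey.

Near $L^1$, rectangles parallel to the axes require $L\log^{n-1}L$ \cite{JMZ},
and Martikainen \cite{Ma} has recently proved Zygmund's conjecture on a
subfamily of them. For lacunary directions in the plane, lower bounds of order
$L\log L$ are given by Moonens \cite{Mo} and Lecluse \cite{Le}. Our concern is
$n\ge3$, where we know of no earlier determination of the exponent for either
family. The case $n=2$ is included because the induction passes through it.

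The plan of the proof resembles that in the paper of Lacey and Li \cite{LL} on the
Lipschitz Kakeya maximal function. They discard everything that lies in a level
set of an auxiliary maximal function. What survives obeys an $L^2$ estimate with
no loss in the number of directions, because distinct directions are charged to
disjoint parts of one fixed quantity. For them this quantity is the length of a
rectangle. Here it is $\int\Phi_k(f)$, and the charging is done by heat flow
instead of by plane geometry.

Several tools are borrowed. The level set argument is a good-$\lambda$ argument
of the kind used for the polydisc by Gundy and Stein \cite{GS}. The expansion
\eqref{e.forest} is a version of the tree expansion of Brydges and Kennedy
\cite{BK}. Identity \eqref{e.lawrence} averages a polygon decomposition of
Lawrence and Varchenko, see \cite{La}. Lemma~\ref{l.pack} is a Bellman function
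estimate in the spirit of \cite{NRTV}, and weighted square function estimates
also drive \cite{Ma}.

\bigskip

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $n$ and the
parameters of $\cN$, and $A\simeq B$ if both inequalities hold. We put
$[n]=\{1,\dots,n\}$. For $r\in(0,\infty)^d$, $dr/r$ denotes the product of the
measures $dr_j/r_j$. The Fourier transform is normalized so that $\nabla$ has
multiplier $i\xi$.

\section{Proof of Theorem \ref{t.main} for $\cC$}

\subsection*{The Level Set Conditions}

Write a positive definite quadratic form as $q(\xi)=|T\xi|^2$, with $T$
symmetric and positive. Let $G_q$ be the operator with multiplier $e^{-q}$. Its
kernel is $\gamma_q(x)=(4\pi)^{-n/2}(\det T)^{-1}\exp(-|T^{-1}x|^2/4)$. This
formula gives
\begin{gather}
\gamma_q\lesssim\gamma_{q'}\quad\text{if } q\le q'\lesssim q,\label{e.g1}\\
\gamma_q(x+y)\lesssim N^n\gamma_{4N^2q}(x)
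\quad\text{if } |T^{-1}y|\le N,\ N\ge1.\label{e.g2}
\end{gather}
A \emph{cone} is a set $\cQ$ of such forms that is closed under multiplication
by positive constants. We put $M_\cQ f=\sup_{q\in\cQ}G_q|f|$.

Given a direction $v$ and $S\subset[n]$, set $v_S=\sum_{i\in S}v_ie_i$ and
$\xi_S=v_S\cdot\xi$. A family of sets is \emph{laminar} if any two members are
nested or disjoint. Let $\cQ_n$ be the cone of positive definite forms
\begin{equation}\label{e.laminar}
q=\sum_{S\in\mathcal L}A_S\,\xi_S^2,\qquad
v\in\cC,\quad \mathcal L\text{ laminar},\quad A_S\ge0 .
\end{equation}
The support function of the box \eqref{e.box} is comparable to $q^{1/2}$, where
$q=\ell^2\xi_{[n]}^2+\sum_i h_i^2\xi_{\{i\}}^2$. So the box is comparable to the
image of the unit ball under $T$, and $M_\cC f\lesssim M_{\cQ_n}f$. We prove by
induction on $n$ that $M_{\cQ_n}$ is of weak type $L\log^{2n-2}L$. The case
$n=1$ is the Hardy--Littlewood theorem.

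The following reduction applies to any cone $\cQ$ and any $k\ge0$. It is enough
to prove
\begin{equation}\label{e.level}
|\{1<M_\cQ f\le2\}|\lesssim\int\Phi_k(f),\qquad 0\le f\in C_c^\infty(\R^n).
\end{equation}
Indeed, apply this to $2^{-j}f/\lambda$ for $j\ge0$ and sum, using
$\Phi_k(2^{-j}u)\le2^{-j}\Phi_k(u)$. General $f$ follow by approximation and
Fatou's lemma.

To prove \eqref{e.level} we shall produce an auxiliary operator $M'$ of weak
type $L\log^kL$, a finite measure $\mu$ independent of $f$, and functions
$F^*_{\nu,\rho}\ge0$, with $\nu$ in a countable set, such that
\begin{gather}
M_\cQ f\lesssim M'f+\sup_\nu\int F^*_{\nu,\rho}\,d\mu(\rho),\label{e.point}\\
\sum_\nu\int_{\{M_\cQ f\le2\}}(F^*_{\nu,\rho})^2\lesssim\int\Phi_k(f)
\quad\text{uniformly in }\rho.\label{e.L2}
\end{gather}
These suffice. At a point where $M_\cQ f>1$, either $M'f\gtrsim1$, or
$\sum_\nu\int(F^*_{\nu,\rho})^2d\mu\gtrsim1$ by Cauchy--Schwarz. So
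\eqref{e.level} follows from Chebyshev's inequality.

\smallskip

For the rest of this section, $\cQ=\cQ_n$ and $k=2n-2$. If
$\emptyset\ne I\subsetneq[n]$, let $M_I$ be the operator $M_{\cQ_{|I|}}$ acting in
the variables indexed by $I$. Our auxiliary operator is
\[
M'=\sum_I M_IM_{I^c}.
\]
Let us check its weak type. If a sublinear contraction $M$ of $L^\infty$ is of
weak type $L\log^lL$, then removing the part of $f$ below $\lambda/2$ gives
\begin{equation}\label{e.trunc}
|\{Mf>\lambda\}|\lesssim\int_{\{f>\lambda/2\}}\Phi_l(f/\lambda).
\end{equation}
Integration in $\lambda$ then gives
$\int_{\{Mf>1/2\}}\Phi_j(Mf)\lesssim\int\Phi_{j+l+1}(f)$. By the induction
hypothesis and Fubini's theorem, $M_IM_{I^c}$ is therefore of weak type with
exponent $(2|I|-2)+(2|I^c|-2)+1=2n-3\le k$.

It remains to prove \eqref{e.point} and \eqref{e.L2}.

\subsection*{Uniform Estimates}

Two lemmas are needed. They are proved at the end of this section. The first
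lets us sum over directions.

Fix $k\ge1$. Put $K=e^{2k+2}$ and $\omega_j(u)=(K+u)/\log^j(K+u)$ for
$0\le j\le k$. For real Schwartz functions $g$ and $u$, with $u\ge0$, define
\[
E_j(g,u)=\int\frac{g^2}{\omega_j(u)},\qquad
E_*(g,u)=\int\frac{g^2}{(K+u)^2}.
\]
Then $E_*\le E_0$ and $E_k(f,f)\lesssim\int\Phi_k(f)$. For a nonzero vector $w$,
let $P_w$ have multiplier $e^{-(w\cdot\xi)^2}$, and let $Q_w=(w\cdot\nabla)P_w$.

\begin{lemma}\label{l.pack}
The following estimates hold uniformly in $w$.
\begin{enumerate}
\item[(a)] $E_j(P_wg,P_wu)\le E_j(g,u)$ for $0\le j\le k$.
\item[(b)] $\int_0^\infty E_{j-1}(Q_{rw}g,P_{rw}u)\,\frac{dr}r\lesssim E_j(g,u)$
for $1\le j\le k$. The integral may be replaced by a sum over a lacunary set of
$r$, with a constant depending on the ratio of lacunarity.
\item[(c)] $\int_0^\infty E_*(Q_{rw}g,P_{rw}u)\,\frac{dr}r\lesssim E_0(g,u)$.
\end{enumerate}
\end{lemma}

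Thus each summation over scales costs one logarithm, except that the last one is
free. The second lemma turns a bound on $E_*$ into an $L^2$ bound off the level
set.

\begin{lemma}\label{l.local}
Let $\cQ$ be a cone, let $0\le f\in C_c^\infty$, and let $w_1,\dots,w_d$ be
linearly independent. For $r$ in a measurable set $\Gamma\subset(0,\infty)^d$,
suppose we are given, measurably in $r$:
\begin{enumerate}
\item[(i)] a form $q_r\in\cQ$ with $(r_jw_j\cdot\xi)^2\lesssim q_r(\xi)$ for all $j$;
\item[(ii)] a multiplier $b_r$, which is the product of $e^{-\tilde q_r}$, for a
form $\tilde q_r\simeq q_r$, and at most $n$ linear forms, each $O(q_r^{1/2})$;
\item[(iii)] a real Schwartz function $g_r$.
\end{enumerate}
Define $F_r$ and $F^*$ by
\[
\widehat{F_r}(\xi)=\prod_{j=1}^d(r_jw_j\cdot\xi)\;b_r(\xi)\,\widehat{g_r}(\xi),
\qquad
F^*=\sup_J\Bigl|\int_{J\cap\Gamma}F_r\,\frac{dr}r\Bigr|,
\]
where $J$ ranges over products of compact intervals. Then
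\[
\int_{\{M_\cQ f\le2\}}(F^*)^2\lesssim\int_\Gamma E_*(g_r,G_{q_r}f)\,\frac{dr}r .
\]
\end{lemma}

\subsection*{The Proof of (\ref{e.point})}

For a collection $\cP$ of disjoint sets, write $\Delta_\cP=\sum_{B\in\cP}\xi_B^2$.

\subsubsection*{Reduction to histories}
Fix $q$ as in \eqref{e.laminar}, and let $s\ge0$. Call $S\in\mathcal L$ active if
$A_S>s$. From each active set remove the smaller active sets that it contains,
and let $\pi(s)$ be the collection of nonempty remainders. These are disjoint.
For active $S$, $\xi_S$ is a sum of the $\xi_B$ with $B\in\pi(s)$, and each such
$\xi_B$ is a signed sum of active $\xi_S$. Hence
\[
q=\int_0^\infty\sum_{S\text{ active}}\xi_S^2\,ds
\simeq q_\pi:=\int_0^\infty\Delta_{\pi(s)}\,ds .
\]
If $s<s'$, each member of $\pi(s')$ is a union of members of $\pi(s)$. In
particular, the members of all the $\pi(s)$ form a laminar family. By
\eqref{e.g1}, after rescaling $s$ by a constant, it suffices to bound
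$G_{q_\pi}f$.

Suppose that $\pi(s)$ never equals $\{[n]\}$. Let $I$ be a member of the last
nonempty $\pi(s)$. Every member of every $\pi(s)$ lies in $I$ or in $I^c$, so
$G_{q_\pi}f\le M_IM_{I^c}f$.

Otherwise, there is $A>0$ such that $\pi(s)$ is a partition of $[n]$ for $s<A$ and
is empty for $s\ge A$. We call a step function on $[0,A)$ whose values are
increasingly coarse partitions a \emph{history}. So we may assume that $\pi$ is a
history.

\subsubsection*{Expansion of a history}
Put $e(t)=\exp(-\int_t^A\Delta_{\pi(s)}ds)$. Suppose that the partition $\cP$
refines $\pi(t)$. Differentiating $s\mapsto e^{-(s-t)\Delta_\cP}e(s)$ gives
\begin{equation}\label{e.duhamel}
e(t)=e^{-(A-t)\Delta_\cP}
-\int_t^A\sum_{\{B,B'\}}2\xi_B\xi_{B'}\,e^{-(s-t)\Delta_\cP}e(s)\,ds .
\end{equation}
The sum is over pairs of distinct blocks of $\cP$ that lie in one block of
$\pi(s)$, and it arises as $\Delta_{\pi(s)}-\Delta_\cP$. Start with $t=0$ and the
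partition into singletons. In each term of the integral, expand $e(s)$ again,
with $B$ and $B'$ now merged. The process stops after at most $n-1$ merges, and
it yields
\begin{equation}\label{e.forest}
e^{-q_\pi}=\sum\int\prod_{l=1}^p(-2\xi_{B_l}\xi_{B'_l})\;e^{-q_{\pi'}}\,ds_1\cdots ds_p .
\end{equation}
Here $\pi'$ ranges over the histories on $[0,A)$ that start from the singletons,
merge two blocks $B_l,B_l'$ at each of the times $s_1<\dots<s_p$, where
$0\le p\le n-1$, and refine $\pi(s)$ at every time $s$.

Let $m_\cP$ be the sum of the terms in \eqref{e.forest} whose final partition is
$\cP$, and put $m=m_{\{[n]\}}$. Let $\pi\wedge\cP$ be the history of common
refinements of $\pi(s)$ and $\cP$. Applying \eqref{e.forest} to it shows that
$e^{-q_{\pi\wedge\cP}}$ is the sum of $m_{\cP'}$ over all $\cP'$ refining $\cP$.
By M\"obius inversion,
\[
e^{-q_\pi}=m+\sum_{\cP\ne\{[n]\}}c_\cP\,e^{-q_{\pi\wedge\cP}},\qquad |c_\cP|\lesssim1 .
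\]
Each form $q_{\pi\wedge\cP}\gtrsim q_\pi$ is positive definite and splits along a
block of $\cP$. So these terms contribute $O(M'f)$. Only $m$ remains.

\subsubsection*{The connected term}
The blocks of a history with $n-1$ merges form a binary tree $\tau$, with root
$[n]$ and the singletons as leaves. There are boundedly many such trees. For each
internal node $S$, label its two children $S'$ and $S''$, and let $s_S$ be the
time at which they merge. For a leaf, put $s_S=0$. For a node other than the
root, let $s_S^+$ be the time of its parent. Write the Gaussian factor of the
root as
\begin{equation}\label{e.root}
e^{-(A-s_{[n]})\xi_{[n]}^2}
=\int_A^\infty\sigma\xi_{[n]}^2\,e^{-(\sigma-s_{[n]})\xi_{[n]}^2}\,\frac{d\sigma}\sigma ,
\end{equation}
and put $s^+_{[n]}=\sigma$. This identity, like those below, holds for almost
every $\xi$. The contribution of $\tau$ to $m$ is then
\[
\int\sigma\xi_{[n]}^2\prod_{S\text{ internal}}(-2s_S\xi_{S'}\xi_{S''})\;e^{-q'}\,
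\frac{ds}s\frac{d\sigma}\sigma,
\qquad q'=\sum_{S\in\tau}(s_S^+-s_S)\xi_S^2 .
\]
The variables are subject to two kinds of constraint:
\begin{itemize}
\item $s_S<s_S^+$, which does not depend on $\pi$;
\item $t(S)\le s_S<A<\sigma$, where $t(S)$ is the first time at which $S$ lies in
one block of $\pi$.
\end{itemize}
The second kind defines a product of intervals, and this is the only dependence
on $\pi$.

For each internal node insert the factor
$1=\int_0^\infty s_S\xi_{S'}^2e^{-\rho_Ss_S\xi_{S'}^2}d\rho_S$. Fix
$\rho=(\rho_S)$, and set
\[
r_{S'}^2=(1+\rho_S)s_S,\qquad r_{S''}^2=s_S,\qquad r_{[n]}^2=\sigma,
\qquad z_S=r_S\xi_S .
\]
Let $q''=q'+\sum_S\rho_Ss_S\xi_{S'}^2$. Up to a constant, the integrand is now
\begin{equation}\label{e.integrand}
\prod_{S\text{ internal}}(1+\rho_S)^{-3/2}\cdot
z_{[n]}^2\prod_{S\text{ internal}}z_{S'}^3z_{S''}\cdot e^{-q''}.
\end{equation}
We take $d\mu=\prod(1+\rho_S)^{-3/2}d\rho$, which is a finite measure.

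Clearly $q''\le\sum_{S\in\tau}z_S^2$. Conversely, at each time $s<s_S^+$ the set
$S$ is a union of blocks of $\pi'(s)$, where the root is kept until time
$\sigma$. So $\xi_S^2\le n\Delta_{\pi'(s)}$, and integrating in $s$ gives
$s_S^+\xi_S^2\le nq'$. Hence $z_S^2\le nq''$ for every $S\in\tau$. With
$\varepsilon=1/(2n)$, the form
\[
q_r=\varepsilon^2\sum_{S\in\tau}z_S^2
\]
belongs to $\cQ_n$ and satisfies $q''\lesssim q_r\le q''/2$.

Let $\mathcal D$ consist of the root and the $n-1$ nodes $S'$. Since
$v_{S''}=v_S-v_{S'}$, the $n$ vectors $v_S$, $S\in\mathcal D$, span $\R^n$, and so
they are independent. Use $r=(r_S)_{S\in\mathcal D}$ as the variables of
integration. The constraints $s_S<s_S^+$ define a set $\Gamma$, and the other
constraints still define a product of intervals. Put
\begin{equation}\label{e.g}
g_r=\prod_{S\in\tau}Q_{\varepsilon r_Sv_S}f,\qquad
b_r=\prod_{S\text{ internal}}z_{S'}\cdot e^{-(q''-q_r)} .
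\end{equation}
Apart from the density of $\mu$ and a constant, the multiplier
\eqref{e.integrand} applied to $f$ gives the function $F_r$ of
Lemma~\ref{l.local}, for the vectors $v_S$, $S\in\mathcal D$. The hypotheses of
that lemma hold. Denote the resulting $F^*$ by $F^*_{\nu,\rho}$, where
$\nu=(v,\tau)$.

The multiplier in question is $O(\prod_{S\in\mathcal D}|z_S|e^{-cz_S^2})$ for some
$c>0$, so its integral $dr/r$ converges absolutely and boundedly. Since
$\widehat f\in L^1$, all interchanges above are justified, and improper integrals
are pointwise limits of integrals over compact $J$. This proves \eqref{e.point}.

\subsection*{The Proof of (\ref{e.L2})}

Fix $\tau$ and $\rho$. Note that $G_{q_r}f=\prod_{S\in\tau}P_{\varepsilon r_Sv_S}f$.
By Lemma~\ref{l.local}, it suffices to show that
\begin{equation}\label{e.budget}
\sum_{v\in\cC}\int E_*\Bigl(\prod_{S\in\tau}Q_{\varepsilon r_Sv_S}f,\
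\prod_{S\in\tau}P_{\varepsilon r_Sv_S}f\Bigr)\frac{dr}r\lesssim E_{2n-2}(f,f),
\end{equation}
where we integrate over all $r\in(0,\infty)^{\mathcal D}$.

We choose coordinates on $\cC$ adapted to $\tau$. Define an index $i(S)\in S$ by
$i(\{j\})=j$ and $i(S)=i(S'')$. Put $w_S=v_S/v_{i(S)}$. For internal $S$, define
the integer $\kappa_S$ by $2^{\kappa_S}=v_{i(S')}/v_{i(S'')}$. Then
\[
w_S=w_{S''}+2^{\kappa_S}w_{S'} .
\]
So $w_S$ depends only on the $\kappa_{\tilde S}$ with $\tilde S\subset S$, and $v$
is determined by the $n-1$ integers $\kappa_S$. For internal $S$, replace the
variable $r_{S'}$ by $\beta_S=\varepsilon r_{S''}v_{i(S)}$. Replace $r_{[n]}$ by
$\beta=\varepsilon r_{[n]}v_{i([n])}$. For fixed $v$ and $\rho$, these changes
preserve $dr/r$. The vectors in \eqref{e.budget} become $\beta w_{[n]}$ and, for
each internal $S$, the pair
\[
\beta_Sw_{S''},\qquad (1+\rho_S)^{1/2}\,2^{\kappa_S}\beta_S\,w_{S'} .
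\]

First integrate in $\beta$, using Lemma~\ref{l.pack}(c). This removes the
operators of the root and replaces $E_*$ by $E_0$. Then treat the internal nodes
one at a time, each before its descendants. When $S$ is reached, the operators of
$S$ and of its ancestors have been removed. Among the remaining operators, only
those of $S'$ depend on $\kappa_S$, and they do so only through their scale. So
we can sum over $\kappa_S$ by the lacunary form of Lemma~\ref{l.pack}(b). After
that, only the operators of $S''$ depend on $\beta_S$, and we integrate in
$\beta_S$ by (b) again.

Each of the $n-1$ internal nodes raises the index of $E$ by two. We end with
$E_{2n-2}(f,f)$, which proves \eqref{e.budget}.

\subsection*{Proof of Lemma \ref{l.pack}}

Let $X=w\cdot\nabla$, $g_t=e^{tX^2}g$ and $u_t=e^{tX^2}u$. Let $\omega$ be smooth,
positive and concave. Integration by parts gives
$\frac d{dt}\int g_t^2/\omega(u_t)=-\int H_t$, where
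\[
H_t=\frac2\omega\Bigl(Xg_t-\frac{\omega'}\omega\,g_tXu_t\Bigr)^2
+\frac{|\omega''|}{\omega^2}\,g_t^2(Xu_t)^2\ge0 .
\]
Here $\omega$ and its derivatives are evaluated at $u_t$. If $\omega''<0$, the
inequality $(x+y)^2\le2x^2+2y^2$ gives $(Xg_t)^2\le\tilde\omega(u_t)H_t$, with
$\tilde\omega=\omega+2(\omega')^2/|\omega''|$. Therefore
\begin{equation}\label{e.bellman}
\int_0^\infty\!\!\int\frac{(Xg_t)^2}{\tilde\omega(u_t)}\,dx\,dt\le\int\frac{g^2}{\omega(u)} .
\end{equation}

Put $L=\log(K+u)\ge2k+2$. Then
\[
\omega_j'=L^{-j}\Bigl(1-\frac jL\Bigr),\qquad
\omega_j''=-\frac{jL^{-j-1}}{K+u}\Bigl(1-\frac{j+1}L\Bigr).
\]
So every $\omega_j$ is concave, which proves (a). For $j\ge1$ we have
$\tilde\omega_j\le5\omega_{j-1}$, and \eqref{e.bellman} with $t=r^2$ gives the
integral form of (b). By (a), the function $t\mapsto E_{j-1}(Xg_t,u_t)$ is
nonincreasing. So a lacunary sum is bounded by a multiple of the integral.

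For (c), take $\omega=(K+u)+(K+u)^{1/2}$. Then $\omega\ge\omega_0$ and
$\tilde\omega\lesssim(K+u)^{3/2}$, and \eqref{e.bellman} applies. \qed

\subsection*{Proof of Lemma \ref{l.local}}

Let $\chi$ be the convolution of $(1-|x|)_+^2$ with itself, normalized to have
integral one. The Fourier transform of $(1-|x|)_+^2$ is
$4(\zeta-\sin\zeta)/\zeta^3\simeq(1+\zeta^2)^{-1}$. So $\chi\in C^2$ is supported
in $[-2,2]$, and every derivative of $1/\widehat\chi$ grows at most polynomially.
Put $\psi=\chi'$ and
\[
\Lambda_rH(x)=\int H\Bigl(x-\sum_jt_jr_jw_j\Bigr)\prod_j\psi(t_j)\,dt .
\]
We first prove that for any functions $H_r$,
\begin{equation}\label{e.maxtrunc}
\Bigl\|\sup_J\Bigl|\int_J\Lambda_rH_r\,\frac{dr}r\Bigr|\Bigr\|_2^2
\lesssim\int\|H_r\|_2^2\,\frac{dr}r .
\end{equation}

By a linear change of variables, assume that $w_j=e_j$. We may also assume that
$H_r=0$ for $r$ outside a compact set. By inclusion and exclusion, it suffices to
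take $J=\prod(t_j,\infty)$. In one variable, let $\psi_r$ and $\chi_t$ be the
$L^1$ normalized dilates. Since $\psi$ and $\chi$ are Lipschitz and $\int\psi=0$,
\[
\one_{\{r>t\}}\psi_r=\chi_t*\psi_r+\eta_{t,r},\qquad
|\eta_{t,r}|\lesssim\min\Bigl(\frac tr,\frac rt\Bigr)\,\frac{\one_{[-4s,4s]}}s,
\quad s=\max(r,t).
\]
Use this in each variable and multiply out. Consider the term in which $\chi$
occurs for the indices in a set $U$. Write $r=(r_U,r')$, and put
$H^U_{r'}=\int\prod_{j\in U}\psi_{r_j}*_jH_r\,dr_U/r_U$, where $*_j$ is convolution
in the $j$th variable. By Cauchy--Schwarz in $r'$, this term is at most a
constant times
\[
\Bigl(\int(M_{\mathrm s}H^U_{r'})^2\,\frac{dr'}{r'}\Bigr)^{1/2},
\]
uniformly in $t$. Here $M_{\mathrm s}$ is the strong maximal operator in the first
$d$ variables, which is bounded on $L^2$. Plancherel and Cauchy--Schwarz give
$\|H^U_{r'}\|_2^2\lesssim\int\|H_r\|_2^2\,dr_U/r_U$. This proves
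\eqref{e.maxtrunc}.

Now write $q_r(\xi)=|T_r\xi|^2$. By (i), $|T_r^{-1}r_jw_j|\lesssim1$. Together
with (ii), this shows that the functions $k_r$ defined by
\[
\widehat{k_r}(T_r\xi)=b_r(\xi)\Big/\prod_j\widehat\chi(r_jw_j\cdot\xi)
\]
lie in a bounded subset of the Schwartz class. Also,
\[
F_r=i^{-d}\int k_r(y)\,\Lambda_r\bigl[g_r(\cdot-T_ry)\bigr]\,dy .
\]

Suppose that $M_\cQ f(x)\le2$. For given $y$, the value of this integrand at $x$
uses $g_r$ only at the points $x-\sum t_jr_jw_j-T_ry$ with $|t_j|\le2$. Since
$\cQ$ is a cone, \eqref{e.g2} shows that $G_{q_r}f\le C(1+|y|)^n$ at all these
points. So we may replace $g_r$ by
\[
g_{r,y}=g_r\one_{\{G_{q_r}f\le C(1+|y|)^n\}},
\qquad\text{and}\qquad
\|g_{r,y}\|_2^2\lesssim(1+|y|)^{2n}E_*(g_r,G_{q_r}f).
\]
For each $y$, apply \eqref{e.maxtrunc} to
$H_r=\one_\Gamma(r)k_r(y)g_{r,y}(\cdot-T_ry)$. Since
$|k_r(y)|\lesssim(1+|y|)^{-2n-1}$, Minkowski's inequality in $y$ finishes the
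proof. \qed

\section{Proof of Theorem \ref{t.main} for $\cN$}

We verify \eqref{e.point} and \eqref{e.L2}, with $k=2$, for two cones in turn.
As before, $\varepsilon=1/(2n)$.

\subsection*{Rectangles Parallel to the Axes}

For $p=(\alpha,\beta)\in\R^2$, put $L_i(p)=\alpha+a_i\beta$ and
$z_i(p)=e^{L_i(p)}\xi_i$. Let $\cQ^0$ be the cone of forms
$q_p=\sum_iz_i(p)^2$. We claim that
\begin{equation}\label{e.lawrence}
e^{-q_p}=e^{-z_1(p)^2}-4\sum_{i<j}\int z_i(p')^2z_j(p')^2e^{-q_{p'}}\,dL_i\,dL_j .
\end{equation}
In the $(i,j)$ term, $L_i(p')$ and $L_j(p')$ are used as coordinates for $p'$, and
the domain is $L_i(p')>L_i(p)$, $L_j(p')\le L_j(p)$.

To see this, let all $\xi_i$ be nonzero. Take independent random variables $Y_i$
with $\mathbb P(Y_i>y)=\exp(-e^{2y}\xi_i^2)$. Then $e^{-q_p}$ is the probability
that $p$ lies in the polygon $\Pi=\bigcap_i\{L_i<Y_i\}$. Its boundary is the graph
$\alpha=\min_i(Y_i-a_i\beta)$. As $\beta$ increases, the minimizing index
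increases, starting from $1$. Telescoping along the boundary gives, almost surely,
\[
\one_\Pi=\one_{\{L_1<Y_1\}}-\sum\one_{\{L_i<Y_i,\ L_j\ge Y_j\}} .
\]
The sum is over the vertices of $\Pi$, with $i<j$ the indices of the two edges at
the vertex. A vertex with indices $(i,j)$ occurs at $p'$ with probability density
$4z_i^2z_j^2e^{-q_{p'}}dL_i\,dL_j$. Taking expectations gives
\eqref{e.lawrence}.

The first term of \eqref{e.lawrence} is controlled by the Hardy--Littlewood
operator in the first variable, which is our $M'$. For the term $\nu=(i,j)$, put
$r_l=e^{L_l(p')}$ for all $l$. Apply Lemma~\ref{l.local} with the variables
$r=(r_i,r_j)$, the vectors $e_i,e_j$, and
\[
q_r=\varepsilon^2q_{p'},\qquad b_r=e^{-(1-\varepsilon^2)q_{p'}},\qquad
g_r=Q_{\varepsilon r_ie_i}Q_{\varepsilon r_je_j}\prod_{l\ne i,j}P_{\varepsilon r_le_l}f .
\]
This gives \eqref{e.point}, with no parameter $\rho$. For \eqref{e.L2}, bound
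$E_*$ by $E_0$ and remove the factors $P$ with $l\ne i,j$ by
Lemma~\ref{l.pack}(a). Then integrate in $r_i$ and $r_j$ by (b). The result is
$O(E_2(f,f))$. Hence $M_{\cQ^0}$ is of weak type $L\log^2L$.

\subsection*{Balanced Boxes}

For $v\in\cN$, put $\Delta=\sum_iv_i^2\xi_i^2$. Let $\cQ^1$ be the cone of forms
\[
q=t\Delta+(A-t)\xi_{[n]}^2,\qquad v\in\cN,\quad 0<t\le A .
\]
Then $M_\cN f\lesssim M_{\cQ^1}f$. One application of \eqref{e.duhamel} gives
\[
e^{-q}=e^{-A\Delta}-2\sum_{i<j}\int_t^A
s\,\xi_{\{i\}}\xi_{\{j\}}\,e^{-s\Delta-(A-s)\xi_{[n]}^2}\,\frac{ds}s .
\]
Since $A\Delta\in\cQ^0$, we take $M'=M_{\cQ^0}$.

In the integral, use \eqref{e.root} with $s$ in place of $s_{[n]}$, and insert
$1=\sum_l\int_0^\infty s\xi_{\{l\}}^2e^{-\rho s\Delta}d\rho$. Put
$r_1^2=(1+\rho)s$, $r_2^2=\sigma$, $z_i=r_1\xi_{\{i\}}$ and $z=r_2\xi_{[n]}$. Up
to a constant, the integrand for the indices $(i,j,l)$ becomes
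\[
(1+\rho)^{-2}z_iz_jz_l^2z^2e^{-q''},\qquad
q''=r_1^2\Delta+(\sigma-s)\xi_{[n]}^2 .
\]
The constraint $s<\sigma$ defines $\Gamma$, and $t\le s<A<\sigma$ is a product of
intervals. Since $\xi_{[n]}^2\le n\Delta$, the form
$q_r=\varepsilon^2(r_1^2\Delta+z^2)\in\cQ^1$ satisfies
$q''\lesssim q_r\le q''/2$. Apply Lemma~\ref{l.local} with the vectors $v_le_l$
and $v$, with $b_r=z_le^{-(q''-q_r)}$, and with
\[
g_r=Q_{\varepsilon r_2v}\,Q_{\varepsilon r_1v_ie_i}\,Q_{\varepsilon r_1v_je_j}
\prod_{m\ne i,j}P_{\varepsilon r_1v_me_m}f .
\]
This gives \eqref{e.point}, with $\nu=(v,i,j,l)$ and $d\mu=(1+\rho)^{-2}d\rho$.

For \eqref{e.L2}, integrate in $r_2$ by Lemma~\ref{l.pack}(c). Then remove the
factors $P$ with $m\ne i,j$ by (a), and put $\beta=\varepsilon r_1v_i$. The two
remaining vectors are $\beta e_i$ and $(v_j/v_i)\beta e_j$. As $v$ runs over
$\cN$, the ratios $v_j/v_i$ form a lacunary sequence. So we can sum over $v$ by
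(b), and then integrate in $\beta$ by (b). The result is $O(E_2(f,f))$. This
completes the proof of Theorem~\ref{t.main}. \qed

\section{Proofs of Theorem \ref{t.sharp} and Corollary \ref{c.cover}}

\subsection*{Boxes}

Let $f=u\one_{[-1,1]^n}$ with $u$ large. Choose an integer $L$ with $2^L$
comparable to a small multiple of $u$. For $2\le j\le n$, take integers
$2\le b_j\le L/(4n)$ and $1\le k_j\le L/4$. Put $a=L-\sum b_j\ge3L/4$ and
\[
\Pi=\{|x_1|\le2^a,\ |x_j-2^{-k_j}x_1|\le2^{b_j}\text{ for }j\ge2\}.
\]
Let $R$ be the box \eqref{e.box} with $v_j=2^{-k_j}$, $\ell=2^a$,
$h_j=2^{b_j+k_j}$ for $j\ge2$, and $h_1=\min_{j\ge2}h_j$. Then
$[-1,1]^n\subset\frac12\Pi$ and $\Pi\subset R\subset2\Pi$. Since
$|\Pi|\simeq2^L$, we have $M_\cC f>1$ on $\Pi$.

Consider the part of $\Pi$ where
\[
2^{a-1}<x_1<2^a,\qquad 2^{b_j-1}<x_j-2^{-k_j}x_1<2^{b_j}\quad(j\ge2).
\]
It has measure $\simeq2^L$. There $2^{-k_j}<x_j/x_1<2^{1-k_j}$, so each of its
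points determines first the $k_j$ and then the $b_j$. These parts are therefore
disjoint, and their number is $\simeq L^{2n-2}$. Hence
\[
\Psi(u)\gtrsim|\{M_\cC f>1\}|\gtrsim u\log^{2n-2}u .
\]

When $n=2$, these boxes are balanced and their directions lie in $\cN$. For $\cN$
in higher dimensions, multiply the planar $f$ by the indicator of a very large
cube in the other variables. The balanced box with the same $k_2$, $\ell$ and $h$
projects onto the planar box $R$. By convexity, its sections over $\frac12R$ are
at least a constant times its average section. So the same lower bound for the
averages holds. This proves part (1).

\subsection*{Segments}

Let $\|\cdot\|$ denote the distance to $\mathbb Z$. Take a large integer $m$, and
put
\[
m'=\lfloor m/\log m\rfloor,\qquad N=mm',\qquad \epsilon=2n/N .
\]
Let $0<\delta\le\epsilon2^{-m-1}$. Let $g\ge m$ be a further large integer, and
put $g_j=(2m')^jg$ and $\Lambda=2m'g_n$. Define
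\[
X=2^\Lambda x_1,\qquad Y_{j,i}=2^{\Lambda+g_ji}x_j
\qquad(2\le j\le n,\ 1\le i\le m'),
\]
and
\[
E=\{x\in[0,2]^n:\ \|X\|\le\delta,\ \|Y_{j,i}\|\le\epsilon\text{ for all }j,i\}.
\]
Put $\alpha=2\delta(2\epsilon)^{(n-1)(m'-1)}$. By Weyl's criterion,
$|E|\simeq\alpha\epsilon^{n-1}$ for large $g$.

Fix $j$. The $N$ sets $\{\|Y_{j,i}-2^lX\|\le\epsilon/2\}\subset[0,1]^n$, with
$1\le i\le m'$ and $0\le l<m$, each have measure $\epsilon$. They are pairwise
independent, because their integer frequency vectors are not parallel. By the
second moment inequality, their union has measure at least
$N\epsilon/(1+N\epsilon)=2n/(2n+1)$. So the intersection $F$ of these $n-1$ unions
has measure at least $1/2$.

Let $x\in F$, with corresponding indices $(i_j,l_j)$. Take $v\in\cC$ with
$v_j=2^{l_j-g_ji_j}<1$, and consider the segment $x+tv$, $0\le t\le1$. It stays in
$[0,2]^n$, and each $Y_{j,i_j}-2^{l_j}X$ is constant on it. So on this segment,
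$\|X\|\le\delta$ already implies $\|Y_{j,i_j}\|\le\epsilon$ for all $j$.

The phase $X$ has frequency $2^\Lambda$ in $t$, and the remaining phases have
frequencies $2^{\Lambda+l_j+g_j(i-i_j)}$, with $i\ne i_j$. As $g\to\infty$, these
frequencies tend to infinity, and so does the ratio of the larger to the smaller
in any pair. By Weyl's criterion the phases become jointly equidistributed,
uniformly in $x$. For large $g$, the set of $t\in[0,1]$ with $x+tv\in E$ thus has
measure at least $\alpha/2$. So $D_\cC\one_E\ge\alpha/4$ on $F$.

Given large $u$, let $m$ be the integer part of a small multiple of $\log u$.
Since $m'\log(1/\epsilon)\lesssim m$, we can choose an admissible $\delta$ for
which $\alpha=8/u$. Testing on $u\one_E$ gives
$1\lesssim\Psi(u)\alpha\epsilon^{n-1}$, that is,
\[
\Psi(u)\gtrsim uN^{n-1}\simeq u\Bigl(\frac{\log^2u}{\log\log u}\Bigr)^{n-1}.
\]
For $\cN$, use the product of the planar set $E$ with $[0,2]^{n-2}$. This proves
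part (2). \qed

\subsection*{The Covering Lemma}

Put $\varphi(j)=\exp(j^{1/k})$ and $\Theta(j)=\sum_{0\le i<j}\varphi(i)$. Choose
$\cR'\subset\cR$ to minimize $\int\Theta(h)-2\|h\|_1$.

Deleting a box $R\in\cR'$ cannot lower this quantity, so
$\int_R\varphi(h-1)\le2|R|$. Sum over $R\in\cR'$ and use
$\varphi(j)\le e\,\varphi(j-1)$. This gives $\int h\varphi(h)\le2e\|h\|_1$, which
is the first estimate.

Adding a box $R\notin\cR'$ cannot lower the quantity either, so
$\int_R\varphi(h)\ge2|R|$. As $\varphi(0)=1$, the function
$\varphi(h)\one_{\{h\ge1\}}$ has average at least $1$ on $R$. By
Theorem~\ref{t.main}, the union of all such $R$ has measure at most a constant
times
\[
\int_{\{h\ge1\}}\Phi_k(\varphi(h))\lesssim\int h\varphi(h)\lesssim\|h\|_1 .
\]
The union of the boxes in $\cR'$ has measure at most $\|h\|_1$, and the second
estimate follows. \qed

\end{document}
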